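# Asymptotic bias and the exact range of valid inference for Gaussian variational approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit distribution and the leading bias of Gaussian variational approximate estimators in generalized linear mixed models with $m$ groups of size $n$. The results cover logistic and Poisson responses, several predictors and multivariate random effects, and impose no relation between $m$ and $n$. The estimators are asymptotically normal, with the covariance of exact maximum likelihood, about a center that lies within $O(n^{-2})$ of the true parameter. In the Poisson model of Hall, Pham, Wand and Wang, the bias has exact order $n^{-2}$ for the intercept and the variance, and $n^{-4}$ for a nonzero slope. The corresponding confidence intervals are therefore asymptotically valid if and only if $m=o(n^4)$ and $m=o(n^7)$, respectively. For a logistic slope the threshold can be as low as $m=o(n^3)$.

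*AMS subject classifications.* Primary 62F12; secondary 62F25.

*Key words and phrases.* Asymptotic bias, generalized linear mixed models, Hermite expansion, variational inference.

## 1. Introduction

Gaussian variational approximation replaces the intractable likelihood of a mixed model by a lower bound that is easier to maximize [12]. The error of the bound decreases with the group size $n$, whereas the sampling error decreases with the number of groups $m$. Since $m$ is usually much the larger, the basic inferential question is how large it may be before the approximation error dominates. We answer this question for generalized linear mixed models with canonical link.

The closest earlier work concerns the *simple Poisson mixed model*, which has one predictor and a random intercept. Hall, Ormerod and Wand [5] obtained the convergence rate $m^{-1/2}+n^{-1}$. Hall, Pham, Wand and Wang [6] then derived normal approximations, assuming that $n/m\to0$ and that $m$ grows at most polynomially in $n$. Their remainders are $o_p(m^{-1/2}+n^{-1})$ for the intercept and variance, and $o_p\{(mn)^{-1/2}+n^{-2}\}$ for the slope. These justify confidence intervals when $m=O(n^2)$ and $m=O(n^3)$, respectively.

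We remove both growth conditions, replace the bias bounds by exact leading terms, and extend the theory to other response distributions and to multivariate random effects. The practical outcome is a necessary and sufficient condition for each Wald interval to be asymptotically valid. In the simple Poisson mixed model the two ranges above become $m=o(n^4)$ and $m=o(n^7)$.

Among subsequent studies, Wang and Blei [13] treated variational Bayes under the conditions of [6], and Xu, Reid and Kong [15] treated a composite variational likelihood for crossed designs. Westling and McCormick [14] analyzed variational estimators as M-estimators of a pseudo-true parameter, a viewpoint that we adopt. Balke, Bonhomme and Lamadon [2] related the bias to the derivative of the variational gap and corrected it by indirect inference. For exact maximum likelihood, the limit law was found by Jiang, Wand and Bhaskaran [8] when $n/m\to0$; Gao, Mo and Lyu [4] allow arbitrary relative rates in random intercept models. For the Laplace approximation, Ogden [10] showed that $m=o(n^4)$ suffices in a binomial model without predictors. We know of no earlier derivation of the bias constants or the sharp thresholds given here.

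Our comparison of the variational and exact posteriors uses an idea of Katsevich and Rigollet [9]: the optimality conditions remove the Hermite components of orders one and two from the log density ratio. To pass from one posterior to arbitrarily many groups, we bound moments of the error in a single group. No maximum over groups is taken, which is why no growth condition is needed.

The model and estimators are defined in Section 2. Section 3 states the theorems, Section 4 draws the consequences for confidence intervals, and the proofs occupy Section 5.

## 2. Gaussian variational approximation for generalized linear mixed models

For $1\le i\le m$ and $1\le j\le n$, let the predictors $W_{ij}=(Z_{ij}^T,X_{ij}^T)^T$ be independent copies of $W=(Z^T,X^T)^T\in\mathbb R^{d+p}$. Independently of these, let $V_1,\dots,V_m$ be independent copies of $V\sim N(\alpha^0,\Sigma^0)$, where $\Sigma^0$ is positive definite. Given the predictors and the $V_i$, the responses $Y_{ij}$ are independent with densities

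$$
\exp\{y\eta_{ij}-b(\eta_{ij})\},\qquad \eta_{ij}=Z_{ij}^TV_i+X_{ij}^T\beta^0, \tag{2.1}
$$

with respect to a fixed measure. The $V_i$ are not observed. The parameter is $\theta=(\alpha,\Sigma,\beta)$, and its true value is $\theta^0$.

Write $\omega=(v^T,\beta^T)^T$ and

$$
L_i(\omega)=L_i(v,\beta)=\sum_{j=1}^n\{Y_{ij}W_{ij}^T\omega-b(W_{ij}^T\omega)\}.
$$

The log-likelihood is $\ell(\theta)=\sum_i\log\int e^{L_i(v,\beta)}N(dv;\alpha,\Sigma)$. For a Gaussian law $q=N(\nu,\Lambda)$ of $v$, put

$$
F_i(q,\theta)=E_qL_i(v,\beta)-\mathrm{KL}\{q\,\|\,N(\alpha,\Sigma)\}, \tag{2.2}
$$

where KL is Kullback–Leibler divergence. By Jensen's inequality,

$$
\ell(\theta)\ge\underline\ell(\theta)\equiv\sum_{i=1}^m\max_qF_i(q,\theta).
$$

The Gaussian variational approximate estimator $\hat\theta=(\hat\alpha,\hat\Sigma,\hat\beta)$ is the global maximizer of $\underline\ell$ over all $\alpha$, all $\beta$ and all positive definite $\Sigma$.

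The *Poisson random intercept model* has $b=\exp$, $Z\equiv1$ and $\Sigma=\sigma^2$. When also $p=1$, the model and estimator are those of [6], where $(\alpha,\beta)$ is written $(\beta_0,\beta_1)$.

## 3. Asymptotic normality results

We use three conditions:

- **(A1)** $b$ is finite on $\mathbb R$, $b''>0$, and $|b^{(k)}|\le\kappa b''$ for $3\le k\le6$ and some constant $\kappa$;
- **(A2)** $Z$ is bounded, and $Ee^{t|X|}<\infty$ for all $t$;
- **(A3)** $E(WW^T)$ is nonsingular.

Condition (A1) is a self-concordance condition of the kind used by Bach [1]. It holds for Poisson and binomial responses, and for normal responses with known variance. In the simple Poisson mixed model, (A2) is the moment condition of [6], and (A3) says only that $X$ is not constant.

Let $\mathcal I_k(\omega)=E\{b^{(k)}(W^T\omega)W^{\otimes k}\}$. Partition $\mathcal I_2$ according to $(Z,X)$, and define the following functions of $\omega$:

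$$
\Gamma=\mathcal I_{ZZ}^{-1},\qquad B=\Gamma\mathcal I_{ZX},\qquad \Omega=\mathcal I_{XX}-\mathcal I_{XZ}B,
$$

$$
J=E\{b'''(W^T\omega)(\Gamma^{1/2}Z)^{\otimes3}\},\qquad g=\tfrac1{12}|J|^2,\qquad M=\tfrac12\Gamma^{1/2}(J\circ J)\Gamma^{1/2}.
$$

Here $|\cdot|$ is the Euclidean norm of an array, and $(J\circ J)_{ij}=\sum_{k,l}J_{ikl}J_{jkl}$. When no argument is shown, these functions and their derivatives are evaluated at the random point $\omega^0=(V^T,\beta^{0T})^T$. With $U=V-\alpha^0$ and $\bar\Omega=E\Omega$, put

$$
\begin{aligned}
\delta_\beta&=-\bar\Omega^{-1}E(\nabla_\beta g-B^T\nabla_vg), &\qquad \xi&=-\Gamma\nabla_vg-B\delta_\beta,\\
\delta_\alpha&=E\xi, & \delta_\Sigma&=E(U\xi^T+\xi U^T-M).
\end{aligned}\tag{3.1}
$$

**Theorem 3.1.** *Under (A1)–(A3) there are constants $n_0$ and $C$ such that, for every $n\ge n_0$, the estimator $\hat\theta$ exists and is unique with probability at least $1-C/m$. There are also nonrandom $\theta_n=(\alpha_n,\Sigma_n,\beta_n)$, not depending on $m$, with the following properties.*

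(a) *As $n\to\infty$,*

$$
\theta_n-\theta^0=n^{-2}(\delta_\alpha,\delta_\Sigma,\delta_\beta)+O(n^{-5/2}). \tag{3.2}
$$

(b) *If $m,n\to\infty$ at any relative rate, then*

$$
\big(m^{1/2}(\hat\alpha-\alpha_n),\ m^{1/2}(\hat\Sigma-\Sigma_n),\ (mn)^{1/2}(\hat\beta-\beta_n)\big)\xrightarrow{d}(N_\alpha,N_\Sigma,N_\beta). \tag{3.3}
$$

*The three limits are independent and normal with mean zero. The covariance of $N_\alpha$ is $\Sigma^0$, that of $N_\Sigma$ is the covariance of $UU^T$, and that of $N_\beta$ is $\bar\Omega^{-1}$.*

(c) *If $n\ge n_0$ is fixed and $m\to\infty$, then $m^{1/2}(\hat\theta-\theta_n)$ has a normal limit with mean zero.*

We call $\theta_n-\theta^0$ the *asymptotic bias*. The limit in (3.3) is the one obtained in [8] for exact maximum likelihood.

In the Poisson random intercept model $\delta_\beta$ vanishes, and the slope bias is smaller by two further powers of $n$. Let $\sigma_0^2$ be the true variance, and put

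$$
\phi(t)=Ee^{t^TX},\qquad \gamma=\nabla\log\phi,\qquad c=e^{\alpha^0}\phi(\beta^0).
$$

Then $\bar\Omega=ce^{\sigma_0^2/2}\nabla\gamma(\beta^0)$. When $p=1$, its inverse is the variance $\tau^2$ of [6].

**Theorem 3.2.** *In the Poisson random intercept model, under (A2) and (A3),*

$$
n^2(\alpha_n-\alpha^0)\to\frac{e^{2\sigma_0^2}}{12c^2},\qquad
n^2(\sigma_n^2-\sigma_0^2)\to-\frac{(3+2\sigma_0^2)e^{2\sigma_0^2}}{6c^2}, \tag{3.4}
$$

$$
n^4(\beta_n-\beta^0)\to-\frac{e^{2\sigma_0^2}\phi(2\beta^0)}{6\sigma_0^2c^2\phi(\beta^0)^2}\,\bar\Omega^{-1}\{\gamma(2\beta^0)-\gamma(\beta^0)\}. \tag{3.5}
$$

*The limit in (3.5) is nonzero whenever $\beta^0\ne0$. If $\beta^0=0$, then $\beta_n=0$ for all sufficiently large $n$.*

Thus, whatever the true parameter, the Poisson estimator is inconsistent for every sufficiently large fixed $n$. The last theorem also covers small groups.

**Theorem 3.3.** *In the setting of Theorem 3.2, fix any $n\ge1$, $\beta^0$ and $\sigma_0^2>0$. For all $\alpha^0$ outside a set with no finite accumulation point, $\hat\theta$ does not converge in probability to $\theta^0$ as $m\to\infty$.*

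We have not determined whether the exceptional set is empty.

**Remark.** The order $n^{-2}$ for the slope in (3.2) cannot be improved in general. Take logistic responses, $Z\equiv1$, $p=1$, $EX=0$ and $EX^2=1$. Then

$$
g=\frac{\{Eb'''(v+X\beta)\}^2}{12\{Eb''(v+X\beta)\}^3}.
$$

Expand in $\beta$, using $b'''=-b''\tanh(v/2)$, $b^{(4)}=b''(1-6b'')$ and $b^{(5)}=b'''(1-12b'')$. This gives $\partial_\beta g-B\partial_vg=-\frac12\beta\tanh^2(v/2)+O(\beta^2e^{C|v|})$. Hence

$$
\delta_\beta=\beta^0\,\frac{E\tanh^2(V/2)}{2Eb''(V)}+O\{(\beta^0)^2\},
$$

which is nonzero for all small nonzero $\beta^0$.

## 4. Asymptotically valid inference

Let $\vartheta$ be one coordinate of $\theta$. Let $r_{mn}$ be its normalizing factor in (3.3), and $\varsigma^2$ its limiting variance. The Wald interval is

$$
\hat\vartheta\pm z\hat\varsigma/r_{mn}, \tag{4.1}
$$

with nominal coverage $2\Phi(z)-1$, where $z>0$ and $\Phi$ is the standard normal distribution function.

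A consistent $\hat\varsigma$ is obtained by replacing $\Sigma^0$ by $\hat\Sigma$ and $\bar\Omega$ by $-(mn)^{-1}\nabla_\beta^2\underline\ell(\hat\theta)$; see (5.11) below. In the simple Poisson mixed model one may equally use the plug-in estimator of $\tau^2$ from [6]. It is consistent by Theorem 3.1 and the uniform law of large numbers.

**Corollary 4.1.** *Assume (A1)–(A3), let $m,n\to\infty$, and put $t_{mn}=r_{mn}(\vartheta_n-\vartheta^0)/\varsigma$. The coverage probability of (4.1) is*

$$
\Phi(z-t_{mn})-\Phi(-z-t_{mn})+o(1).
$$

*It tends to the nominal level if and only if $t_{mn}\to0$, and it tends to zero if $|t_{mn}|\to\infty$.*

This follows from (3.3), because convergence to a continuous distribution function is uniform, and the displayed function of $t_{mn}$ decreases strictly in $|t_{mn}|$. Inserting (3.2), (3.4) and (3.5) gives Table 1.

**Table 1.** *Validity of the interval (4.1) as $m,n\to\infty$.*

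| Model and parameter | Order of bias | Valid if and only if | Range justified by [6] |
|---|---|---|---|
| Simple Poisson: intercept or variance | $n^{-2}$ | $m=o(n^4)$ | $n=o(m)$, $m=O(n^2)$ |
| Simple Poisson: slope, $\beta^0\ne0$ | $n^{-4}$ | $m=o(n^7)$ | $n=o(m)$, $m=O(n^3)$ |
| Simple Poisson: slope, $\beta^0=0$ | zero | always valid | $n=o(m)$, $m=O(n^3)$ |
| General: coordinate of $\alpha$ or $\Sigma$ with nonzero $\delta$ | $n^{-2}$ | $m=o(n^4)$ | not treated |
| General: coordinate of $\beta$ with nonzero $\delta$ | $n^{-2}$ | $m=o(n^3)$ | not treated |

The conditions in the last two rows remain sufficient when the relevant coordinate of $\delta$ is zero. The third row shows that the Wald test of no predictor effect in the simple Poisson mixed model has correct asymptotic size, however fast $m$ grows.

## 5. Proofs of Theorems 3.1–3.3

Sections 5.1–5.5 develop approximations for a single group, whose index $i$ is suppressed. Sections 5.6 and 5.7 combine the groups and prove Theorem 3.1. The other two theorems are proved in Sections 5.8 and 5.9.

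### 5.1. Notation

Except in Section 5.9, $n$ is sufficiently large. Constants $C$ do not depend on $m$ or $n$, and $\mathbb P_m$ denotes the average over groups. We write $\|\cdot\|$ for the operator norm, and $E_x$ for expectation over $x\sim N(0,I_d)$ with everything else held fixed.

An *envelope* is a random variable $\rho\ge1$, determined by $V$ and the data of the group, each of whose moments is bounded uniformly in $n$. Envelopes do not depend on $\theta$ or $v$. Sums and products of envelopes are envelopes, and so is $e^{C|V|}$. Both $C$ and $\rho$ may change from line to line. We write $O_*(a)$ for a quantity of norm at most $\rho a$. Its expectation is $O(a)$ when $a$ is nonrandom.

Several estimates are first derived on the *regular event* $\{\rho\le n^{1/10}\}$, where $\rho$ dominates the finitely many envelopes met in the argument. The indicator of the complement is at most $\rho^kn^{-k/10}$ for every $k$. This gives the following principle.

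> **(T)** A quantity that is $O_*(n^C)$ everywhere, and $O_*(a)$ on the regular event with $a\ge n^{-C}$, is $O_*(a)$ everywhere.

Put $\bar b(\eta)=b(\eta)-b(0)-b'(0)\eta=\int_0^\eta(\eta-t)b''(t)\,dt$. Condition (A1) implies

$$
b''(\eta+t)\le e^{\kappa|t|}b''(\eta),\qquad |b'(\eta)|+b''(\eta)\le C\{1+\bar b(\eta)\}. \tag{5.1}
$$

The first inequality follows by integrating $(\log b'')'$. For the second, when $|\eta|\ge1$, split the integral for $\bar b$ at distance one from $\eta$ and apply the first.

### 5.2. Formulae for estimators

With $Q=\Sigma^{-1}$, the divergence in (2.2) is

$$
\mathrm{KL}=\tfrac12\{(\nu-\alpha)^TQ(\nu-\alpha)+\operatorname{tr}(Q\Lambda)-d+\log\det\Sigma-\log\det\Lambda\}. \tag{5.2}
$$

We use concavity in a square root of $\Lambda$, as in [3]. Represent $q$ by $v=\nu+Ax$, where $A=\Lambda^{1/2}$, and put $u=(\nu,A)$. For a direction $h=(h_0,h_1)$ with $h_1$ symmetric, let $h(x)=h_0+h_1x$. Then

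$$
-\nabla_u^2F[h,h]=E_x\{h(x)^T(Q-\nabla_v^2L)h(x)\}+\operatorname{tr}\{(A^{-1}h_1)^2\}\ge|h|^2/\|\Sigma\|. \tag{5.3}
$$

Also $F\to-\infty$ as $A$ becomes singular. Hence $F$ has a unique maximizer $u(\theta)$, which is continuously differentiable by the implicit function theorem. Unless stated otherwise, $q$, $\nu$ and $\Lambda$ now refer to this maximizer. Gaussian integration by parts gives the familiar stationarity equations [11]

$$
E_q\nabla_vL=Q(\nu-\alpha),\qquad \Lambda^{-1}=Q-E_q\nabla_v^2L. \tag{5.4}
$$

Define $s=E_q\nabla_\beta L$ and

$$
\Psi(\theta)=\big(\nu-\alpha,\ (\nu-\alpha)(\nu-\alpha)^T+\Lambda-\Sigma,\ s/n\big). \tag{5.5}
$$

Since $\nabla_uF=0$, we have $\nabla_\beta\underline\ell=\sum_is_i$, and the stationary points of $\underline\ell$ are exactly the zeros of $\mathbb P_m\Psi$.

### 5.3. Bounds for $L$

We show that

$$
\nabla L(\omega^0)=O_*(n^{1/2}),\qquad \mathcal I_k=O_*(1)\quad(2\le k\le6),\qquad \mathcal I_2^{-1}=O_*(1); \tag{5.6}
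$$

that, for all $v$ and $|\beta-\beta^0|\le1$,

$$
\nabla^kL(\omega)=O_*(ne^{C|v-V|}),\qquad 2\le k\le6, \tag{5.7}
$$

$$
\nabla^kL(\omega)=-n\mathcal I_k+O_*\{n(n^{-1/2}+|\omega-\omega^0|)e^{C|v-V|}\},\qquad 2\le k\le4; \tag{5.8}
$$

and that, for all $\omega$,

$$
L(\omega)-L(\omega^0)\le\rho-n\rho^{-1}\min(|\omega-\omega^0|^2,1). \tag{5.9}
$$

By (5.1), the moment generating function of $Y-b'(\eta)$ at the points $\pm\{1+b''(\eta)\}^{-1/2}$ is bounded uniformly in $\eta$. Given $V$, the summands of $\nabla^kL(\omega^0)$ are therefore independent and identically distributed, with $l$th moments at most $C_le^{C_l|V|}$.

The Marcinkiewicz–Zygmund inequality bounds the $l$th moment of a centered sum of this kind by $C_ln^{l/2}$ times that of one summand, for $l\ge2$. This proves the first two parts of (5.6), as well as (5.7) and (5.8) at $\omega=\omega^0$. For other $\omega$, use (5.1), the mean value theorem and

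$$
|W_j^T(\omega-\omega^0)|\le C|v-V|+|X_j|.
$$

By (A3), $E(WW^T1_{|W|\le C})$ is nonsingular for large $C$. Hence $\mathcal I_2\ge C^{-1}e^{-C|V|}I$, which completes (5.6).

For (5.9), let $r=|\omega-\omega^0|$ and $r_0=C^{-1}\rho^{-2}$ with $C$ large. On the regular event, (5.6) and (5.8) give $-\nabla^2L\ge n(2\rho)^{-1}I$ for $r\le r_0$. In this ball,

$$
L(\omega)-L(\omega^0)\le\rho n^{1/2}r-\frac{nr^2}{4\rho}\le2\rho^3-\frac{nr^2}{8\rho}.
$$

The last bound is negative at $r=r_0$. By concavity, its value there also bounds $L(\omega)-L(\omega^0)$ for $r>r_0$. This proves (5.9) on the regular event.

In all cases $L(\omega)-L(\omega^0)\le\sum_jd_j$, where

$$
d_j=\sup_t\{tY_j-b(\eta_j+t)+b(\eta_j)\}.
$$

Chernoff's bound for each tail of $Y_j$ gives $P(d_j>t)\le2e^{-t}$, so $\sum_jd_j=O_*(n)$. Add $n+\sum_jd_j$ to $\rho$ off the regular event. By (T) the result is still an envelope, and (5.9) now holds everywhere.

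### 5.4. Approximate formulae for $\nu$, $\Lambda$ and $s$

Fix a large constant $K$, to be chosen in Section 5.6, and define the compact set

$$
\Theta_n=\{\theta:\ \Sigma\ge K^{-1}(I+\alpha\alpha^T),\ \|\Sigma\|\le n^K,\ |\beta-\beta^0|\le n^{-1/3}\}.
$$

On this set $\|Q\|$, $|Q\alpha|$ and $\alpha^TQ\alpha$ are at most $K$. Put $\varepsilon=n^{-1/2}+|\beta-\beta^0|$. We show that, uniformly on $\Theta_n$,

$$
\nu=V+O_*(\varepsilon),\qquad n\Lambda=\Gamma+O_*(\varepsilon),\qquad E_q\nabla^kL=-n\{\mathcal I_k+O_*(\varepsilon)\}\quad(2\le k\le4), \tag{5.10}
$$

$$
\frac{\partial(\nu,\Lambda,s/n)}{\partial(\alpha,\Sigma)}=O_*(n^{-1}),\qquad
\frac{\partial(\nu,\Lambda,s/n)}{\partial\beta}=(-B,0,-\Omega)+O_*(\varepsilon). \tag{5.11}
$$

We also show that

$$
s(\theta^0)=n^{1/2}\zeta+O_*(1),\qquad \zeta=n^{-1/2}\sum_{j=1}^n(X_j-B^TZ_j)\{Y_j-b'(\eta_j)\}. \tag{5.12}
$$

Compare $q$ with $q^0=N(V,n^{-1}I)$. Taylor's theorem, (5.6) and (5.7) give $E_{q^0}L(v,\beta)\ge L(\omega^0)-\rho n\varepsilon^2$. By (5.2), the divergence for $q^0$ is $O_*(\log n)$. Thus $F(q,\theta)\ge L(\omega^0)-\rho n^{1/3}$, and (5.9) yields

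$$
n\rho^{-1}E_q\min(|v-V|^2,1)+\mathrm{KL}\le\rho n^{1/3}. \tag{5.13}
$$

*Polynomial bounds.* By (5.4), $\Lambda\le\Sigma$. Since $\mathrm{KL}\ge\frac12(\nu-\alpha)^TQ(\nu-\alpha)$, (5.13) gives $\nu=O_*(n^C)$. The inequality $E_qL\ge L(\omega^0)-\rho n^{1/3}$ then gives $\sum_jE_q\bar b(W_j^T\omega)=O_*(n^C)$.

By (A1) and (5.1), it follows that $E_q\nabla^kL=O_*(n^C)$ for $1\le k\le6$. In particular, $\Lambda^{-1}=O_*(n^C)$.

After Gaussian integration by parts, $\nabla_\theta\nabla_uF$ and the partial derivatives of $s$ are polynomials in $Q$, $\alpha$, $\nu$, $A$, $E_q\nabla^2L$ and $E_q\nabla^3L$. Moreover,

$$
\partial u/\partial\theta=(-\nabla_u^2F)^{-1}\nabla_\theta\nabla_uF, \tag{5.14}
$$

and the inverse has norm at most $n^K$ by (5.3). So every term in (5.10)–(5.12) is $O_*(n^C)$. By (T), it remains to work on the regular event.

*Location and scale.* Let $r^2=E_q|v-V|^2$. For any Gaussian law, $E_q|v-V|^4\le3r^4$. The Paley–Zygmund inequality then gives $q(|v-V|^2\ge r^2/2)\ge1/12$, so that

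$$
E_q\min(|v-V|^2,1)\ge\tfrac1{24}\min(r^2,1). \tag{5.15}
$$

On the regular event, (5.13) therefore implies $r=O_*(n^{-1/3})$ and $r\le1$. In particular, $E_q(|v-V|^ke^{C|v-V|})\le C_kr^k$.

Integrating (5.8) gives $E_q\nabla^kL=-n\{\mathcal I_k+O_*(\varepsilon+r)\}$. The second equation in (5.4) then gives $n\Lambda=\Gamma+O_*(\varepsilon+r)$. Also, by (5.8) with $k=2$,

$$
E_q\nabla L=\nabla L(\omega^0)-n\mathcal I_2\begin{pmatrix}\nu-V\\ \beta-\beta^0\end{pmatrix}+O_*\{n(\varepsilon+r)^2\}. \tag{5.16}
$$

By (5.4), the $v$ component of the left side is $O_*(1)$. Hence $\nu-V=O_*(\varepsilon+r^2)=O_*(\varepsilon)$. It follows that $r=O_*(\varepsilon)$, which proves (5.10).

At $\theta^0$ the remainder in (5.16) is $O_*(1)$. Eliminating $\nu-V$ between its two components proves (5.12).

*Derivatives.* By (5.3) and (5.8), $-n^{-1}\nabla_u^2F$ differs by $O_*(\varepsilon)$ from a block diagonal operator. The $\nu$ block of this operator is $\mathcal I_{ZZ}$, and its $A$ block is bounded below by $\rho^{-1}$. Similarly,

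$$
\nabla_us[h]=\nabla_\beta\nabla_uF[h]=-n\{\mathcal I_{XZ}h_0+O_*(\varepsilon|h|)\}.
$$

The derivatives of $\nabla_uF$ in $(\alpha,\Sigma)$ are $O_*(1)$. Thus (5.14) gives

$$
\partial u/\partial(\alpha,\Sigma)=O_*(n^{-1}),\qquad \partial u/\partial\beta=(-B,0)+O_*(\varepsilon).
$$

At fixed $u$, the derivative of $s$ in $\beta$ is $-n\{\mathcal I_{XX}+O_*(\varepsilon)\}$. The chain rule now proves (5.11).

### 5.5. Approximation to the exact posterior moments

Let $\theta=\theta^0$, and let $\pi$ be the conditional law of $V$ given the data. We show that

$$
\begin{aligned}
E_\pi v-\nu&=n^{-2}\Gamma\nabla_vg+O_*(n^{-5/2}),\\
E_\pi\{(v-\nu)(v-\nu)^T\}-\Lambda&=n^{-2}M+O_*(n^{-5/2}),\\
E_\pi\nabla_\beta L-s&=n^{-1}(\nabla_\beta g-B^T\nabla_vg)+O_*(n^{-3/2}).
\end{aligned}\tag{5.17}
$$

The quantities $E_\pi v$, $E_\pi(vv^T)$ and $E_\pi\nabla_\beta L$ are conditional expectations of $V$, $VV^T$ and $\nabla_\beta L(\omega^0)$. They are $O_*(n^C)$ by Jensen's inequality. By (T) we may again work on the regular event, where $|\nu-V|\le1$ and $\|A\|\le1$. Write $O_x(a)$ for a function of $x$ bounded by $\rho ae^{C|x|}$.

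*Hermite expansion.* Put $v=\nu+Ax$. Under $\pi$, the density of $x$ relative to $N(0,I)$ is $e^R/E_xe^R$, where

$$
R(x)=L(v,\beta^0)-\tfrac12(v-\alpha^0)^TQ(v-\alpha^0)+\tfrac12|x|^2-\text{constant}.
$$

Choose the constant so that $E_xR=0$. Equations (5.4) say that $E_x\nabla R=0$ and $E_x\nabla^2R=0$. Thus $R$ is orthogonal to all polynomials of degree at most two, as observed in [9].

Let $\mathrm{He}_k$ be the $k$th Hermite tensor, so that $\mathrm{He}_1=x$ and $\mathrm{He}_2=xx^T-I$. The $k$th Hermite component of a smooth function $f$ is $f_k=\langle E_x\nabla^kf,\mathrm{He}_k\rangle/k!$. We use the implication

$$
\nabla^kf=O_x(a)\quad\Longrightarrow\quad f-\sum_{l<k}f_l=O_x(a). \tag{5.18}
$$

To verify it, note that the difference has $k$th derivative $\nabla^kf$, while its derivatives of lower order have Gaussian mean zero. A function with Gaussian mean zero and gradient $O_x(a)$ is itself $O_x(a)$, by the mean value theorem. Apply this $k$ times.

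By (5.7) and (5.10), $\nabla^kR=O_x(n^{1-k/2})$ for $3\le k\le6$. Consequently,

$$
R=R_3+R_4+R_5+O_x(n^{-2}),\qquad R_k=O_x(n^{1-k/2}).
$$

Let $t_n=(\log n)^{2/3}$. On the ball $|x|\le t_n$ we have $|R|\le1$. Since $R(x)-|x|^2/2$ is concave, it is at most $1-t_n|x|/4$ outside this ball. The integrals of $e^{C|x|}e^R$ and $e^{C|x|}$ over the exterior, against $N(0,I)$, are therefore smaller than every power of $1/n$. Expanding $e^R$ inside the ball gives, for $f=O_x(1)$,

$$
E_x(fe^R)=\sum_{k=0}^4\frac{E_x(fR^k)}{k!}+O_*(n^{-5/2}). \tag{5.19}
$$

In particular, $E_xe^R=1+O_*(n^{-1})$.

*Moments of $x$.* Put $T_k=E_x\nabla^kR$, and let square brackets denote contraction over the trailing indices. Integration by parts and Hermite orthogonality give

$$
E_x(xR_3R_4)=\tfrac16T_4[T_3],\qquad E_x(\mathrm{He}_2R_3^2)=T_3\circ T_3,\qquad E_x(xR_3^3)=\tfrac32T_3[T_3\circ T_3].
$$

Take $f=x$ in (5.19). The terms $k=0,1$ vanish. The products of orders $n^{-1}$ and $n^{-2}$ are $R_3^2$, $R_3R_5$, $R_4^2$, $R_3^2R_4$ and $R_3^4$. All are even in $x$ and contribute nothing. Hence

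$$
E_\pi x=\tfrac16T_4[T_3]+\tfrac14T_3[T_3\circ T_3]+O_*(n^{-5/2}). \tag{5.20}
$$

Taking $f=\mathrm{He}_2$ and $f=\mathrm{He}_3$ gives

$$
E_\pi\mathrm{He}_2=\tfrac12T_3\circ T_3+O_*(n^{-3/2}),\qquad E_\pi\mathrm{He}_3=T_3+O_*(n^{-1}). \tag{5.21}
$$

By (T), these formulae also hold off the regular event.

*Identification of the constants.* For a coordinate $a$ of $\omega$, put

$$
J_k^a=E\{b^{(k+1)}(W^T\omega)W_a(\Gamma^{1/2}Z)^{\otimes k}\},\qquad k=2,3.
$$

The function $12g$ is the contraction of two copies of the $ZZZ$ block of $\mathcal I_3$ with three copies of $\Gamma$. Differentiating it gives

$$
\partial g/\partial\omega_a=\tfrac16\langle J_3^a,J\rangle-\tfrac14\langle J_2^a,J\circ J\rangle. \tag{5.22}
$$

For $k\ge3$, $T_k$ is $E_q\nabla_v^kL$ with $A$ applied to each index. By (5.10), $n^{1/2}A=\Gamma^{1/2}+O_*(n^{-1/2})$. Substituting (5.10) into (5.20) and (5.21), and using (5.22), proves the first two lines of (5.17).

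For the third, let $a$ be a coordinate of $\beta$ and put $f(x)=\partial_aL(\nu+Ax,\beta^0)$. By (5.7) and (5.18),

$$
f=s_a+f_1+f_2+f_3+O_x(n^{-1}).
$$

The remainder has Gaussian mean zero, so by (5.19) its mean under $\pi$ is $O_*(n^{-3/2})$. To the same accuracy, (5.10), (5.21) and the first line of (5.17) give

$$
E_\pi f_1=-\frac{(B^T\nabla_vg)_a}{n},\qquad E_\pi f_2=-\frac{\langle J_2^a,J\circ J\rangle}{4n},\qquad E_\pi f_3=\frac{\langle J_3^a,J\rangle}{6n}.
$$

Adding these and using (5.22) completes the proof of (5.17).

### 5.6. Initial approximation to $\hat\theta$

In this subsection and the next we work on an event where finitely many group averages lie within fixed tolerances of their expectations. The variables averaged are envelopes and fixed functions of $V$, and have variances bounded uniformly in $n$. By Chebyshev's inequality the event has probability at least $1-C/m$.

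We show that on this event a global maximizer exists, and that every global maximizer satisfies

$$
\hat\alpha=\mathbb P_mV+O(n^{-1/3}),\qquad \hat\Sigma=\mathbb P_m(VV^T)-\hat\alpha\hat\alpha^T+O(n^{-1/3}),\qquad |\hat\beta-\beta^0|\le n^{-1/3}. \tag{5.23}
$$

Choose an envelope $\rho$ for which both (5.9) and $F(q^0,\theta^0)\ge L(\omega^0)-\rho-\frac d2\log n$ hold. It does not involve $K$. We may assume that

$$
\mathbb P_m\rho\le C,\qquad \mathbb P_m|V|^4\le C,\qquad \mathbb P_m\{(1,V^T)^T(1,V^T)\}\ge C^{-1}I. \tag{5.24}
$$

Take any $\theta'$ with $\underline\ell(\theta')\ge\underline\ell(\theta^0)$, and let $q_i=N(\nu_i,\Lambda_i)$ be its optimal Gaussian laws. Form $\theta$ by keeping the $\beta$ component of $\theta'$ and setting

$$
\alpha=\mathbb P_m\nu,\qquad \Sigma=\mathbb P_m\{(\nu-\alpha)(\nu-\alpha)^T+\Lambda\}.
$$

These values maximize $\sum_iF_i(q_i,\cdot)$ over $(\alpha,\Sigma)$. Hence

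$$
\underline\ell(\theta)\ge\sum_iF_i(q_i,\theta)\ge\underline\ell(\theta')\ge\sum_iF_i(q_i^0,\theta^0).
$$

With (5.9), this gives

$$
n\,\mathbb P_m\{\rho^{-1}E_q\min(|\omega-\omega^0|^2,1)\}+\mathbb P_m\mathrm{KL}\{q\,\|\,N(\alpha,\Sigma)\}\le C\log n. \tag{5.25}
$$

Since $\mathbb P_m\rho^{-1}\ge1/C$, we obtain $|\beta-\beta^0|^2\le Cn^{-1}\log n$.

Let $r_i^2=E_{q_i}|v-V_i|^2$. By (5.15), (5.25) and the Cauchy–Schwarz inequality, $\mathbb P_m\min(r,1)\le C(n^{-1}\log n)^{1/2}$. Thus the proportion of groups outside $G=\{i:r_i\le n^{-1/4}\}$ tends to zero with $n$, uniformly in $m$.

By the fourth moment bound, the last inequality in (5.24) survives, with a larger $C$, when the sum is restricted to $G$. For every unit vector $a$ we therefore have

$$
a^T\Sigma a\ge\tfrac12\mathbb P_m[1_G\{a^T(V-\alpha)\}^2]-n^{-1/2}\ge C^{-1}\{1+(a^T\alpha)^2\}.
$$

For $i\in G$ we have $\Lambda_i\le I$, so the divergence is at least $\frac12(\log\det\Sigma-d)$. The other divergences are nonnegative. Thus (5.25) gives $\det\Sigma\le n^C$. Together with the lower bound on $\Sigma$, this gives $\|\Sigma\|\le n^C$.

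None of these constants involves $K$, so we may choose $K$ such that $\theta\in\Theta_n$. The supremum of $\underline\ell$ is then attained on this compact set. If $\theta'$ is a global maximizer, stationarity gives $\theta=\theta'$. So every global maximizer lies in $\Theta_n$, and (5.23) follows from (5.10).

### 5.7. Final approximation to $\hat\theta$

For a small constant $t_0$, define the convex set

$$
\mathcal N_n=\{\theta:\ |\alpha-\alpha^0|+|\Sigma-\Sigma^0|\le t_0,\ |\beta-\beta^0|\le n^{-1/3}\}.
$$

We may suppose $K$ so large that $\mathcal N_n\subset\Theta_n$ for all small $t_0$. By (5.10) and (5.11), on this set,

$$
\nabla\Psi(\theta)=-H_V+O_*(n^{-1/2}+|\theta-\theta^0|), \tag{5.26}
$$

where $H_V$ is the linear map

$$
H_V(\dot\alpha,\dot\Sigma,\dot\beta)=\big(\dot\alpha+B\dot\beta,\ \ \dot\Sigma+U(\dot\alpha+B\dot\beta)^T+(\dot\alpha+B\dot\beta)U^T,\ \ \Omega\dot\beta\big).
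$$

Since $EU=0$, the map $H=EH_V$ is block triangular with diagonal blocks $I$, $I$ and $\bar\Omega$. It is therefore invertible.

Choose $t_0$ small, then the tolerances in Section 5.6 small, and finally $n_0$ large. For $n\ge n_0$ and all $\theta\in\mathcal N_n$,

$$
\|I+H^{-1}E\nabla\Psi(\theta)\|\le\tfrac12,\qquad \|I+H^{-1}\mathbb P_m\nabla\Psi(\theta)\|\le\tfrac12. \tag{5.27}
$$

By (5.23), every global maximizer lies in $\mathcal N_n$. By (5.27), $\mathbb P_m\Psi$ has at most one zero there. This proves uniqueness.

*The bias.* Iterated expectation gives

$$
E(E_\pi v)=\alpha^0,\qquad E[E_\pi\{(v-\alpha^0)(v-\alpha^0)^T\}]=\Sigma^0,\qquad E(E_\pi\nabla_\beta L)=0.
$$

Combining these identities with (5.10) and (5.17), we obtain

$$
E\Psi(\theta^0)=-n^{-2}E\big(\Gamma\nabla_vg,\ \ M+U(\Gamma\nabla_vg)^T+(\Gamma\nabla_vg)U^T,\ \ \nabla_\beta g-B^T\nabla_vg\big)+O(n^{-5/2}).
$$

By (5.27), the map $\theta\mapsto\theta+H^{-1}E\Psi(\theta)$ has Lipschitz constant at most $1/2$, and it moves $\theta^0$ by $O(n^{-2})$. It therefore has a fixed point $\theta_n=\theta^0+O(n^{-2})$, at which $E\Psi(\theta_n)=0$. By (5.26),

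$$
H(\theta_n-\theta^0)=E\Psi(\theta^0)+O(n^{-5/2}).
$$

Solving this triangular system gives (3.2), with the constants (3.1).

*The limit law.* By the integral form of the mean value theorem,

$$
\mathbb P_m\Psi(\theta_n)=\tilde H(\hat\theta-\theta_n), \tag{5.28}
$$

where $\tilde H$ is the average of $-\mathbb P_m\nabla\Psi$ over the segment from $\theta_n$ to $\hat\theta$. The left side has mean zero and variance $O(m^{-1})$. Hence (5.27) gives $\hat\theta-\theta_n=O_p(m^{-1/2})$, uniformly in $n\ge n_0$.

For fixed $n$, the uniform law of large numbers gives $\tilde H\to-E\nabla\Psi(\theta_n)$ in probability. Part (c) follows from the central limit theorem.

Now let $m,n\to\infty$. By (5.10)–(5.12), at $\theta_n$,

$$
(\Psi_1,\Psi_2,n^{1/2}\Psi_3)=(U,\ UU^T-\Sigma^0,\ \zeta)+O_*(n^{-1/2}).
$$

The remainder has mean zero, because both displayed vectors do. Its average, multiplied by $m^{1/2}$, thus has variance $O(n^{-1})$.

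Since $E(\zeta\mid V)=0$ and $E(\zeta\zeta^T\mid V)=\Omega$, the three leading terms are uncorrelated and $\zeta$ has covariance $\bar\Omega$. Their fourth moments are bounded, so Lyapunov's central limit theorem applies.

By (5.26), $\tilde H\to H$ in probability. By (5.11), the $(\alpha,\Sigma)$ entries in its third block row are $O_p(n^{-1})$. That row of (5.28) gives

$$
(mn)^{1/2}(\hat\beta-\beta_n)=\bar\Omega^{-1}m^{1/2}\mathbb P_m\zeta+o_p(1).
$$

The other two rows then give

$$
m^{1/2}(\hat\alpha-\alpha_n,\ \hat\Sigma-\Sigma_n)=m^{1/2}\mathbb P_m(U,\ UU^T-\Sigma^0)+o_p(1).
$$

This proves (3.3) and completes the proof of Theorem 3.1. ∎

### 5.8. Final approximation to the Poisson slope

In the Poisson random intercept model,

$$
\Gamma=\{e^v\phi(\beta)\}^{-1},\qquad B=\gamma(\beta)^T,\qquad g=\Gamma/12,\qquad M=\Gamma^2/2.
$$

Thus $\delta_\beta=0$ and $\xi=e^{-2U}/(12c^2)$. Since $Ee^{-2U}=e^{2\sigma_0^2}$ and $E(Ue^{-2U})=-2\sigma_0^2e^{2\sigma_0^2}$, formula (3.4) follows from (3.2).

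For (3.5), put

$$
S=\sum_jY_j,\qquad N(\beta)=\sum_je^{X_j^T\beta},\qquad \hat\gamma=\nabla\log N.
$$

Write $\lambda$ for $\Lambda$, and let $\mu=\nu-\alpha$ and $w=N(\beta)e^{\nu+\lambda/2}$. Equations (5.4) become

$$
S-w=\mu/\sigma^2,\qquad \lambda^{-1}=w+\sigma^{-2}. \tag{5.29}
$$

Consequently,

$$
s=\sum_j\{X_j-\hat\gamma(\beta)\}Y_j+\hat\gamma(\beta)\mu/\sigma^2.
$$

The first term is the score of the conditional likelihood given $S$, as in [7]. Because $E\sum_jX_jY_j=E\{S\hat\gamma(\beta^0)\}$, the equation $Es(\theta_n)=0$ reads

$$
E[S\{\hat\gamma(\beta_n)-\hat\gamma(\beta^0)\}]=\sigma_n^{-2}E\{\hat\gamma(\beta_n)\mu(\theta_n)\}. \tag{5.30}
$$

Jensen's inequality gives $n/N(\beta)=O_*(1)$. The moment bounds of Section 5.3 then give $\nabla\hat\gamma(\beta)=\nabla\gamma(\beta^0)+O_*(\varepsilon)$. So the left side of (5.30) is $n\{\bar\Omega+o(1)\}(\beta_n-\beta^0)$.

Let $D=\hat\gamma(\beta^0)-E\hat\gamma(\beta^0)$, which is $O_*(n^{-1/2})$. On the right side of (5.30) we may subtract $E\hat\gamma(\beta^0)$ from $\hat\gamma(\beta_n)$, since $E\mu(\theta_n)=0$. By (5.11), replacing $\beta_n$ by $\beta^0$ then costs $O(|\beta_n-\beta^0|)$, which is absorbed on the left. As $ED=0$, we obtain

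$$
n\{\bar\Omega+o(1)\}(\beta_n-\beta^0)=\sigma_n^{-2}E\{D\,\nu(\alpha_n,\sigma_n^2,\beta^0)\}. \tag{5.31}
$$

If $\beta^0=0$, the variable $\nu$ on the right is a function of $S$ alone, and $S$ is independent of the predictors. The right side vanishes, so $\beta_n=0$ for large $n$.

In general, (3.2) and (5.11) give $\nu(\alpha_n,\sigma_n^2,\beta^0)=\nu(\theta^0)+O_*(n^{-3})$. Also $E(DE_\pi v)=E(DV)=0$. The expectation in (5.31) is therefore

$$
E\{D(\nu-E_\pi v)\}+O(n^{-7/2}),
$$

where everything is now evaluated at $\theta^0$.

Here $T_k=-w\lambda^{k/2}$ for $k\ge3$, and $w\lambda=1+O_*(n^{-1})$. Thus (5.20) gives

$$
\nu-E_\pi v=\tfrac14w^3\lambda^5-\tfrac16w^2\lambda^4+O_*(n^{-3})=\tfrac1{12}\lambda^2+O_*(n^{-3}).
$$

Let $\bar S=Ne^V$, the mean of $S$ given $V$ and the predictors. By (5.29), $\lambda^{-1}=S+O_*(1)$. Since $\lambda$ and $1/\bar S$ are $O_*(n^{-1})$, and $S-\bar S=O_*(n^{1/2})$,

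$$
\lambda^2=\bar S^{-2}-2\bar S^{-3}(S-\bar S)+O_*(n^{-3}).
$$

The middle term has conditional mean zero. Hence

$$
E\{D(\nu-E_\pi v)\}=\tfrac1{12}e^{-2\alpha^0+2\sigma_0^2}E(DN^{-2})+O(n^{-7/2}). \tag{5.32}
$$

Write $N=n\phi(\beta^0)(1+\Delta)$. Then $(1+\Delta)^{-2}=1-2\Delta+O_*(n^{-1})$, and

$$
D=\frac1{n\phi(\beta^0)}\sum_j\{X_j-\gamma(\beta^0)\}e^{X_j^T\beta^0}+O_*(n^{-1}).
$$

Using $ED=0$ and the independence of the $X_j$, we find that

$$
E(DN^{-2})=-\frac{2\phi(2\beta^0)}{n^3\phi(\beta^0)^4}\{\gamma(2\beta^0)-\gamma(\beta^0)\}+O(n^{-7/2}).
$$

With (5.31) and (5.32), this proves (3.5).

Finally, $\log\phi$ is strictly convex by (A3). So $\beta^{0T}\{\gamma(2\beta^0)-\gamma(\beta^0)\}>0$ when $\beta^0\ne0$, and the limit in (3.5) is nonzero. This proves Theorem 3.2. ∎

### 5.9. Fixed group size

Fix $n$, $\beta^0$ and $\sigma^2=\sigma_0^2$. Let $f(\alpha)=E\mu$, where $\alpha$ is both the true intercept and the value at which $\mu$ is evaluated. We show that $f$ is real analytic and not identically zero, and that consistency requires $f(\alpha^0)=0$.

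*Analyticity.* Put $a=\alpha+\log N(\beta^0)$, $Q=\sigma^{-2}$ and $y=\log w$. Equations (5.29) are equivalent to

$$
\chi(y)\equiv e^y+Qy-\frac{Q}{2(e^y+Q)}=S+Qa,\qquad \mu=y-a-\frac1{2(e^y+Q)}.
$$

On the strip $|\operatorname{Im}y|\le\pi/2$,

$$
\chi'(y)=e^y+Q+\tfrac12Q(e^y+2Q+Q^2e^{-y})^{-1}
$$

has real part at least $Q$. Integrating along segments gives

$$
|\chi(y)-\chi(y')|\ge Q|y-y'|,\qquad |\operatorname{Im}\chi(y)|\ge Q|\operatorname{Im}y|.
$$

Thus $\chi$ is injective and proper, and it maps the boundary lines outside $\{t:|\operatorname{Im}t|<Q\pi/2\}$. By connectedness, it has a holomorphic Lipschitz inverse on the latter strip.

It follows that $\mu$ is holomorphic for $|\operatorname{Im}\alpha|<\pi/2$, with

$$
|\mu|\le C(1+S+|a|). \tag{5.33}
$$

The distribution of the data depends on $\alpha$ only through the normal density of $V$, which is entire in $\alpha$. By dominated convergence, $f$ is holomorphic on the same strip.

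*Nonvanishing.* Let $\bar w=e^{a+\sigma^2/2}$, the mean of $S$ given the predictors. By (5.29),

$$
w=\bar w\exp\{\sigma^2(S-w)+(\lambda-\sigma^2)/2\},\qquad \lambda=\sigma^2/(1+\sigma^2w).
$$

Hence $w\le\bar we^{\sigma^2S}$ and $w\le\max(S,\bar w)$. As $\bar w\to0$, the values of $w$ at $S=0$ and $S=1$ are, respectively,

$$
\bar w-(\sigma^2+\tfrac12\sigma^4)\bar w^2+O(\bar w^3)\qquad\text{and}\qquad e^{\sigma^2}\bar w+O(\bar w^2).
$$

Given the predictors, $P(S=1)=\bar w+O(\bar w^2)$, $P(S\ge2)=O(\bar w^2)$ and $E(S1_{S\ge3})=O(\bar w^3)$. Therefore

$$
E(S-w\mid X_1,\dots,X_n)=-(e^{\sigma^2}-1-\sigma^2-\tfrac12\sigma^4)\bar w^2+O(\bar w^3).
$$

The remainder bound also holds for $\bar w>1$, since $w\le S+\bar w$. Taking expectations and using $\mu=\sigma^2(S-w)$ shows that $f(\alpha)<0$ for all sufficiently negative $\alpha$. The zeros of $f$ thus have no finite accumulation point.

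*Conclusion.* Every maximizer satisfies $\mathbb P_m\mu(\hat\theta)=0$. The bound (5.33) holds locally uniformly in $\theta$, so the uniform law of large numbers applies. If $\hat\theta\to\theta^0$ in probability, it follows that $f(\alpha^0)=0$. This proves Theorem 3.3. ∎
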